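\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Ev}{{\bf E}}
\newcommand{\Bv}{{\bf B}}
\newcommand{\Sv}{{\bf S}}
\newcommand{\Nv}{{\bf N}}
\newcommand{\lv}{{\bf l}}
\newcommand{\ev}{{\bf e}_3}
\newcommand{\vol}{{\cal V}}
\newcommand{\kubo}[2]{\langle\!\langle #1\,;#2\rangle\!\rangle}

\begin{document}

\title{\bf Spin Wave Mediated Second Harmonic Generation in Antiferromagnets from the Linear Response}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, in antiferromagnets with the symmetry of $Cr_2O_3$, the sixteen second harmonic susceptibilities due to spin waves are linear combinations of the linear susceptibilities at $\om$ and $2\om$. Five constants enter, all measurable in static fields. The relations hold at leading order in the spin-orbit coupling for any such crystal. They are exact, for any spin and temperature, in a family of interacting quantum spin hamiltonians. The purely electric susceptibility is one order larger in the spin-orbit expansion than previously found, and it obeys a sum rule proportional to the staggered magnetisation. Along the trigonal axis we predict a non-reciprocal rotation of the harmonic which does not depend on the frequency.
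\end{abstract}

\noindent PACS: 75.30.Ds, 75.50.Ee, 75.85.+t, 42.65.Ky

\section{Introduction}

When magnetic order breaks both inversion and time reversal, a crystal can distinguish between electromagnetic waves travelling in opposite directions. The best known example is $Cr_2O_3$, which supports gyrotropic birefringence (GB) \cite{HS68} and non-reciprocal second harmonic generation (SHG) \cite{Fiebig94}. In the optical region the latter is explained by transitions within the $Cr$ ions \cite{MVG}. Rom\'an and Soto \cite{RS} found that spin waves produce both effects in the microwave region. Their susceptibilities come from an effective lagrangian at tree level and zero temperature. They have undamped poles and depend on about 23 unknown constants, eleven of which are non-linear couplings of the spin waves. Our aim is to replace these expressions by relations between measurable quantities, which remain true when the spin waves interact.

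Since that work, the electric driving of the antiferromagnetic resonance of $Cr_2O_3$ has been observed \cite{Bilyk} and analysed in the linear regime \cite{Dubrovin}. The non-linear response of magnets has been studied within spin wave theory \cite{Morimoto,Juraschek}, by integrating the Landau-Lifshitz-Gilbert equation with a Zeeman coupling \cite{Jita}, and from the three point functions of soluble chains \cite{Srivastava}. As far as we know, \cite{RS} is still the only calculation of the non-reciprocal SHG susceptibilities due to spin waves for this class of crystals.

In this paper we consider the same class: easy axis antiferromagnets with point group $\bar3m$, in which inversion exchanges the sublattices. We find that an operator is missing from \cite{RS} at the order where it first appears. It describes the tilt of the easy axis by the electric field. Once it is included, the purely electric susceptibilities grow by a factor $J/D\sim10^2$, where $J$ is the exchange constant and $D$ the size of the spin-orbit terms, and six of the eleven couplings become subleading. Every remaining vertex acts on the spin waves as an effective electric or magnetic field. The SHG susceptibilities are then fixed by the linear ones, as displayed in (\ref{chi}) and (\ref{gamma}). We prove that these formulas are exact for a family of lattice hamiltonians, with no expansion in $1/S$, in the anisotropy or in the temperature. For this family we also obtain the sum rule (\ref{sumrule}), which shows that N\'eel order forces the non-reciprocal susceptibility to be non-zero.

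We set $\hbar=c=1$ and use rationalised units. The third axis is the trigonal one and the second is a twofold axis. A monochromatic field is written as ${\bf F}e^{-i\om t}+{\rm c.c.}$, and $F^\pm=F^1\pm iF^2$ are formed from its complex amplitude. They are called $F^z$ and $F^{\bar z}$ in \cite{RS}. Section~2 introduces the susceptibilities and the source of the harmonic. Section~3 contains the symmetries and the counting rules, and section~4 the leading order lagrangian and its response. The exact relations are derived in section~5 and applied in section~6 to propagation along the axis. Section~7 is a discussion. Two microscopic examples and the infinite volume limit are left to the appendix.

\section{Waves and Susceptibilities in the Crystal}

The polarisation ${\bf P}$ and the magnetisation ${\bf M}$ enter the wave equation as
\begin{equation}
\nabla\times\nabla\times\Ev+\pa_0^2\Ev=-\pa_0^2{\bf P}-\nabla\times\pa_0{\bf M}.
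\label{wave}
\end{equation}
The ordered crystal is invariant under the rotations $C_3$ and $C_2$ and under the product $IT$ of inversion and time reversal. Under $C_2$ the fields and the responses transform as $F^\pm\to-F^\mp$, $F^3\to-F^3$. The rotations make the transverse linear response equal for both circular components, and $IT$ makes it symmetric in $E$ and $B$. With $F_E=E$, $F_B=B$, $R_E=P$ and $R_B=M$, its spin wave part reads
\begin{equation}
R_A^\pm=\sum_{A'}K_{AA'}(\om)F^\pm_{A'},\qquad
K=\begin{pmatrix}K_{EE}&K_{EB}\\K_{BE}&K_{BB}\end{pmatrix}
=\begin{pmatrix}\eta&\alpha\\ \alpha&\zeta\end{pmatrix}.
\label{K}
\end{equation}
The measured susceptibilities differ from $K$ by constant backgrounds. We fix these by requiring that $\alpha$ and $\zeta$ vanish above the spin wave frequencies. Only differences of $\eta$ will be needed. We write $\hat K(\om)=K(\om)-K(0)$. The magnetoelectric function $\alpha$ is responsible for the GB and changes sign with the antiferromagnetic domain.

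At frequency $2\om$ the rotations allow
\begin{align}
P^+={}&\chi_{EE}^{+++}E^-E^-+\chi_{EB}^{+++}E^-B^-+\chi_{BB}^{+++}B^-B^-\nonumber\\
&+2\chi_{EE}^{+-3}E^+E^3+\chi_{EB}^{+-3}E^+B^3+\chi_{EB}^{+3-}E^3B^++2\chi_{BB}^{+-3}B^+B^3,\nonumber\\
P^3={}&\chi_{EB}^{3-+}(E^+B^--E^-B^+),
\label{def}
\end{align}
and the same expressions for ${\bf M}$ with $\chi$ replaced by $\gamma$. This makes sixteen functions. The component $P^-$ follows from $P^+$ by exchanging $+$ and $-$ in the fields and changing the overall sign, and likewise $M^-$. A term $E^+E^-$ in $P^3$ is forbidden by $C_2$, so the entry $\chi_{EE}^{3\bar zz}$ listed in \cite{RS} has to vanish.

Consider a pump travelling along $\sigma\ev$, $\sigma=\pm1$, with refraction index $n$. Then $B^\pm=\pm i\sigma nE^\pm$. By Faraday's law $\alpha$ drops out of (\ref{wave}) for such waves, so both circular components propagate in the same way. The harmonic generated in the bulk is therefore parallel to the transverse part of its source ${\cal S}={\bf P}-\sigma n\,\ev\times{\bf M}$, which is
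\begin{gather}
{\cal S}^\pm=\pm(U\mp i\sigma V)E^\mp E^\mp,\nonumber\\
U=\chi_{EE}^{+++}-n^2(\chi_{BB}^{+++}+\gamma_{EB}^{+++}),\qquad
V=n(\chi_{EB}^{+++}+\gamma_{EE}^{+++}-n^2\gamma_{BB}^{+++}).
\label{UV}
\end{gather}
Non-reciprocal effects in this geometry require both $U$ and $V$.

\section{Building Blocks}

We describe the spin waves by the unit vector $\lv$ along the staggered magnetisation. It rotates as a vector under $C_3$. Since $C_2$ and $I$ exchange the sublattices, the other transformations are
\begin{equation}
\begin{array}{rlll}
C_2:& l^\pm\to l^\mp,& l^3\to l^3,&\\
I:&\lv\to-\lv,&\Ev\to-\Ev,&\Bv\to\Bv,\\
T:&\lv\to-\lv,&\Ev\to\Ev,&\Bv\to-\Bv.
\end{array}
\label{transf}
\end{equation}
The Pauli coupling $-\mu\Bv\cdot\Sv$ enters through $D_0\lv=\pa_0\lv+\mu\Bv\times\lv$ \cite{Leutwyler,RS}.

Spin rotations are broken by the spin-orbit terms \cite{Moriya}. These are a vector of size $D$ and a symmetric tensor of size $D^2/J$, so an operator of spin $j$ carries at least $j$ powers of $D/J$. As in \cite{RS}, we take $\om$ and the spin wave gap $\Delta$ to be of order $D$. We accordingly give an operator the weight
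\begin{equation}
j+(\mbox{number of derivatives})+(\mbox{number of magnetic fields}).
\end{equation}
Each electric field comes with a factor $ea/J$, where $a$ is the lattice spacing. It needs no weight, because all contributions to a given susceptibility contain the same number of electric fields.

The operators built from $\lv$ with weight at most two and no space derivatives are
\begin{equation}
l^a,\qquad l^al^b,\qquad D_0\lv,\qquad \lv\times D_0\lv,\qquad (D_0\lv)^2 .
\end{equation}
The first has weight one. It is odd under $T$ and must be multiplied by $\Bv$ or $\pa_0\Ev$. The fourth is also odd under $T$, but already has weight two, so it does not appear. The coefficient of the Berry term is the quantised net spin of the cell, which is zero. Space derivatives of $\lv$ can be dropped at tree level, since the spin wave velocity is of order $10^{-4}$.

Two composite fields will describe all the vertices with one spin wave and two photons. By (\ref{transf}), the most general such terms of weight two are $l^3\,{\rm Re}(\tau^-l^+)$ and ${\rm Re}(b^-l^+)$, with
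\begin{align}
\tau^\pm&=a_1E^\mp E^\mp+a_2E^\pm E^3,\nonumber\\
b^\pm&=g_1E^\mp B^\mp+g_2E^\pm B^3+g_3E^3B^\pm .
\label{taub}
\end{align}
Here $C_3$ selects the monomials and $C_2$ makes the five constants real. We regard $\boldsymbol\tau$ and ${\bf b}$ as transverse vectors.

\section{Effective Lagrangian}

Collecting the operators above, the lagrangian up to weight two is
\begin{equation}
{\cal L}=\tfrac12Z(\Ev)(D_0\lv)^2+\tfrac12A_{ab}(\Ev)l^al^b+\Lambda_a(\Ev)D_0l^a
+l^a\big[G_{aj}(\Ev)B^j+\Gamma_{aj}(\Ev)\pa_0E^j\big]+{\cal L}_0,
\label{L2}
\end{equation}
where ${\cal L}_0$ does not contain $\lv$. Inversion makes $Z$, $A$ and $\Gamma$ even in $\Ev$, and $\Lambda$ and $G$ odd. A partial integration moves $\Gamma(0)$ into $\Lambda$ and $G$. The rotations make $A(0)$ uniaxial and leave a single linear term in $\Lambda$, which we write as $\kappa\Sigma\,(\Ev\times\ev)\cdot D_0\lv$. The factor $\Sigma$ is the staggered spin density. We expand about $\lv=\ev$, and the opposite domain is obtained by changing the sign of $\Sigma$.

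Up to third order in $l^\pm$, $\Ev$ and $\Bv$, equation (\ref{L2}) becomes
\begin{gather}
{\cal L}=\frac{\zeta_0}{2\mu^2}\Big[|\nabla_0l^+-i\mu\Phi^+|^2-\Delta^2|l^+|^2\Big]
+{\rm Re}\Big[\Big(\frac{\zeta_0\Delta^2}{\mu^2}\tau^-+\Sigma b^-\Big)l^+\Big]+{\cal L}_{\rm loc},\label{L3}\\
\nabla_0=\pa_0+i\mu B^3,\qquad \Phi^\pm=B^\pm+rE^\pm,\qquad r=\kappa\mu\Sigma/\zeta_0 .\nonumber
\end{gather}
The term ${\cal L}_{\rm loc}$ contains no spin waves. It gives the linear backgrounds, and adds to the SHG susceptibilities at most terms linear in the frequency and the wave vector. We leave these out, and show in section~6 that they do not affect propagation along the axis.

The equation of motion is
\begin{equation}
(\nabla_0^2+\Delta^2)l^+=i\mu\nabla_0\Phi^++\Delta^2\tau^++\frac{\mu^2\Sigma}{\zeta_0}b^+ .
\label{eom}
\end{equation}
For constant fields it gives, at second order,
\begin{equation}
l^+=\tau^++\frac{\mu}{\Delta^2}\Big(\frac{r}{\kappa}\,b^+-\mu B^3\Phi^+\Big).
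\label{static}
\end{equation}
Thus $\boldsymbol\tau$ is the tilt of the easy axis, and the five constants $a_i$ and $g_i/\kappa$ can be read from the static deflection of the staggered magnetisation. The anisotropy and its dependence on $\Ev$ are both of order $D^2/J$. Their ratio is therefore
\begin{equation}
a_i\sim(ea/J)^2,
\label{size}
\end{equation}
with no power of $D/J$. The appendix confirms this in an example.

Let us now find the response. The first term of (\ref{L3}) contributes $(i\zeta_0/\mu)(\nabla_0l^+-i\mu\Phi^+)$ to $M^+$, and $r$ times this to $P^+$. At first order $l^\pm=\pm\mu\om\Phi^\pm/(\Delta^2-\om^2)$, and hence
\begin{equation}
\zeta(\om)=\frac{\zeta_0\Delta^2}{\Delta^2-\om^2},\qquad \alpha=r\zeta,\qquad\hat\eta=r^2\hat\zeta .
\label{pole}
\end{equation}
In terms of the first order quantities
\begin{equation}
m^\pm=\alpha(\om)E^\pm+\zeta(\om)B^\pm,\qquad p^\pm=\hat\eta(\om)E^\pm+\hat\alpha(\om)B^\pm,
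\label{mp}
\end{equation}
this solution obeys $\zeta_0\Delta^2l^\pm/\mu^2=\pm\om m^\pm/\mu$ and $\Sigma l^\pm=\pm p^\pm/\kappa\om$.

There are three contributions at $2\om$. First, $B^3$ is removed from $\nabla_0$ by multiplying $l^+$ and $\Phi^+$ by $e^{i\varphi}$, with $\pa_0\varphi=\mu B^3$. The part linear in the transverse fields is then
\begin{equation}
R_A^+(t)=e^{-i\varphi(t)}\sum_{A'}\int dt'\,K_{AA'}(t-t')\,e^{i\varphi(t')}F^+_{A'}(t'),
\label{larmor}
\end{equation}
which we expand using $i\varphi=-\mu B^3e^{-i\om t}/\om$ for the positive frequency part. The corresponding term in $M^3$ is $-\frac12(l^-m^++l^+m^-)$, and it vanishes at $2\om$. Second, the last two terms of (\ref{eom}) excite a spin wave at $2\om$, which adds $2\om\zeta_0l^+/\mu$ to $M^+$ and $r$ times this to $P^+$. Third, the second term of (\ref{L3}) depends explicitly on the fields, and is to be differentiated and evaluated on the first order solution. The sum is
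\begin{align}
R_A^+={}&-\frac{\mu B^3}{\om}\sum_{A'}\big[K_{AA'}(2\om)-K_{AA'}(\om)\big]F_{A'}^+\nonumber\\
&+\frac{2\om}{\mu}K_{AB}(2\om)\,\tau^++\frac{\hat K_{AE}(2\om)}{2\kappa\om}\,b^++2\frac{\pa w}{\pa F_A^-},
\qquad\quad R_A^3=\frac{\pa w}{\pa F_A^3},
\label{master}
\end{align}
where the derivatives are taken at fixed $m^\pm$ and $p^\pm$, and
\begin{equation}
w=\frac{\om}{2\mu}(\tau^-m^+-\tau^+m^-)+\frac{1}{2\kappa\om}(b^-p^+-b^+p^-).
\label{w}
\end{equation}
The gap and the propagator no longer appear explicitly in (\ref{master}). We show next that this form does not rely on the tree approximation.

\section{Exact Electromagnetic Response}

Consider quantum spins of any size on a finite lattice of volume $\vol$, with total spin $\Sv$ and staggered spin $\Nv$. Let $H_0$ be any short range hamiltonian which commutes with $S^3$ and is invariant under $C_3$, $C_2$ and $IT$. It may contain a small term $-\epsilon N^3$ which selects a domain. Averages are taken in its Gibbs state at any temperature, $\Sigma=\langle N^3\rangle/\vol$, and a dot denotes $\dot O=i[H_0,O]$. We couple the spins to uniform fields through
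\begin{gather}
H=H_0-\mu\Bv\cdot\Sv-\kappa\,\Ev\cdot(\ev\times\dot\Nv)+W+W',\label{H}\\
W=(\ev\times\boldsymbol\tau)\cdot\dot\Sv-{\bf b}\cdot\Nv
=\tfrac i2(\tau^+\dot S^--\tau^-\dot S^+)-\tfrac12(b^+N^-+b^-N^+).\nonumber
\end{gather}
The term $W'$ is any polynomial in the fields, starting at second order, which respects the same three symmetries and whose quadratic part contains no operator that changes $S^3$ by one unit. The responses are $R_A^a=-\langle\pa H/\pa F_A^a\rangle/\vol$.

These couplings are the lattice counterparts of those in (\ref{L3}). In particular, the term in $\boldsymbol\tau$ is the first order change of $H_0$ under a spin rotation which takes $\ev$ to $\ev+\boldsymbol\tau$. For the XXZ antiferromagnet the two commutators are ordinary antisymmetric and symmetric exchange terms, as shown in the appendix.

The fields are switched on adiabatically, so ${\rm Im}\,\om>0$. A perturbation $-fCe^{-i\om t}$ changes $\langle O\rangle/\vol$ by $\kubo{O}{C}fe^{-i\om t}$, where
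\begin{equation}
\kubo{O}{C}=\frac1\vol\sum_{u,v}\frac{(\rho_u-\rho_v)\,O_{uv}C_{vu}}{{\cal E}_v-{\cal E}_u-\om},
\label{kubo}
\end{equation}
and ${\cal E}_u$, $\rho_u$ are the energies and the Gibbs weights. Degenerate pairs do not contribute, so this function is regular at $\om=0$. Since $\dot O_{uv}=i({\cal E}_u-{\cal E}_v)O_{uv}$, we have
\begin{equation}
\kubo{\dot O}{C}=-\kubo{O}{\dot C}=-i\om\kubo{O}{C}-\frac i\vol\langle[O,C]\rangle .
\label{dot}
\end{equation}
The transverse fields couple linearly to $X_B^\pm=\mu S^\pm$ and $X_E^\pm=\pm i\kappa\dot N^\pm$. Hence $K_{AA'}=\frac12\kubo{X_A^+}{X_{A'}^-}$ is the exact linear response, with all the spin wave interactions included.

Apply (\ref{dot}) first to $\dot\Sv$. The hermitian operators $i[X_A^a,S^b]$ are odd under $IT$, so their averages vanish, and
\begin{equation}
\tfrac12\kubo{X_A^+}{\dot S^-}=\frac{i\om}{\mu}K_{AB},\qquad
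\tfrac12\kubo{\dot S^+}{X_A^-}=-\frac{i\om}{\mu}K_{BA}.
\label{ward1}
\end{equation}
Applied to $\dot\Nv$, it gives $K_{AE}=\frac12\kappa\om\kubo{X_A^+}{N^-}+\kappa\langle[X_A^+,N^-]\rangle/2\vol$, and a similar equation for $K_{EA}$. The constant term is the value at $\om=0$. Therefore
\begin{equation}
\tfrac12\kubo{X_A^+}{N^-}=\frac{\hat K_{AE}}{\kappa\om},\qquad
\tfrac12\kubo{N^+}{X_A^-}=\frac{\hat K_{EA}}{\kappa\om},
\label{ward2}
\end{equation}
and $[S^+,N^-]=2N^3$ gives
\begin{equation}
\alpha(0)=\kappa\mu\Sigma .
\label{alpha0}
\end{equation}
The opposite circular components follow from $C_2$, under which $N^\pm\to N^\mp$. At first order in the fields we thus have
\begin{equation}
\langle\dot S^\pm\rangle/\vol=-i\om m^\pm/\mu,\qquad\langle N^\pm\rangle/\vol=\pm p^\pm/\kappa\om,
\label{first}
\end{equation}
with $m^\pm$ and $p^\pm$ defined by (\ref{mp}) in terms of the exact $K$.

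Second order perturbation theory produces four kinds of terms.

\medskip\noindent
{\it (i) Two linear couplings.} The substitution $\psi=e^{i\varphi(t)S^3}\psi'$ removes $B^3$ from the Schr\"odinger equation and turns $X_A^\pm$ into $e^{\mp i\varphi}X_A^\pm$. Hence (\ref{larmor}) is exact for these terms, and it yields the first line of (\ref{master}). Two transverse fields cannot induce $\langle X_A^\pm\rangle$, because $S^3$ is conserved by $H_0$. They could induce $\langle S^3\rangle$, through
\begin{equation}
\frac{d}{dt}\langle S^3\rangle=\frac i2\sum_A\big(F_A^-\langle X_A^+\rangle-F_A^+\langle X_A^-\rangle\big).
\end{equation}
The part of the right hand side at $2\om$ is proportional to $\sum K_{AA'}(F_A^-F_{A'}^+-F_A^+F_{A'}^-)$, which is zero because $K$ is symmetric.

\medskip\noindent
{\it (ii) The response to $W$.} The change of $\langle X_A^+\rangle/\vol$ is $-\frac i2\tau^+\kubo{X_A^+}{\dot S^-}+\frac12b^+\kubo{X_A^+}{N^-}$, evaluated at $2\om$. By (\ref{ward1}) and (\ref{ward2}) these are the terms of (\ref{master}) in $\tau^+$ and $b^+$. There is no change of $\langle S^3\rangle$, since (\ref{kubo}) vanishes when either operator is conserved.

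\medskip\noindent
{\it (iii) The derivative of $W$.} The operator $-\pa W/\pa F_A^a$ is linear in the fields, so its average is needed at first order. Substituting (\ref{first}) turns $-W/\vol$ into (\ref{w}). This gives the remaining terms of (\ref{master}).

\medskip\noindent
{\it (iv) The terms from $W'$.} Its quadratic part can only enter through a function (\ref{kubo}) in which the other operator is $X_A^\pm$ or $S^3$. The former vanishes by the selection rule on $S^3$, and the latter because $S^3$ is conserved. Its cubic part enters through equilibrium averages of operators which are odd under $IT$, and these vanish too.

\medskip
This proves (\ref{master}) for the hamiltonian (\ref{H}), for every spin, volume and temperature. It remains to insert (\ref{taub}) and compare with (\ref{def}). Let $\bar a_i=a_i/\mu$ and $\bar g_i=g_i/\kappa$, and write the frequency as a subindex. The electric susceptibilities are
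\begin{align}
\chi_{EE}^{+++}&=2\bar a_1\om\,(\alpha_{2\om}-\alpha_\om),\nonumber\\
2\chi_{EE}^{+-3}&=\bar a_2\om\,(2\alpha_{2\om}+\alpha_\om),\nonumber\\
\chi_{EB}^{+++}&=-2\bar a_1\om\,\zeta_\om+\bar g_1(\hat\eta_{2\om}-2\hat\eta_\om)/2\om,\nonumber\\
\chi_{EB}^{+-3}&=-\mu(\eta_{2\om}-\eta_\om)/\om+\bar g_2(\hat\eta_{2\om}+2\hat\eta_\om)/2\om,\nonumber\\
\chi_{EB}^{+3-}&=\bar a_2\om\,\zeta_\om+\bar g_3\hat\eta_{2\om}/2\om,\label{chi}\\
\chi_{EB}^{3-+}&=-\bar a_2\om\,\zeta_\om/2+\bar g_3\hat\eta_\om/2\om,\nonumber\\
\chi_{BB}^{+++}&=-\bar g_1\hat\alpha_\om/\om,\nonumber\\
2\chi_{BB}^{+-3}&=-\mu(\alpha_{2\om}-\alpha_\om)/\om+\bar g_2\hat\alpha_\om/\om,\nonumber
\end{align}
and the magnetic ones are
\begin{align}
\gamma_{EE}^{+++}&=2\bar a_1\om\,\zeta_{2\om}-\bar g_1\hat\eta_\om/\om,\nonumber\\
2\gamma_{EE}^{+-3}&=2\bar a_2\om\,\zeta_{2\om}+\bar g_3\hat\eta_\om/\om,\nonumber\\
\gamma_{EB}^{+++}&=\bar g_1(\hat\alpha_{2\om}-2\hat\alpha_\om)/2\om,\nonumber\\
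\gamma_{EB}^{+-3}&=-\mu(\alpha_{2\om}-\alpha_\om)/\om+\bar g_2\hat\alpha_{2\om}/2\om,\nonumber\\
\gamma_{EB}^{+3-}&=\bar g_3(\hat\alpha_{2\om}+2\hat\alpha_\om)/2\om,\label{gamma}\\
\gamma_{EB}^{3-+}&=-\bar g_2\hat\alpha_\om/2\om,\nonumber\\
\gamma_{BB}^{+++}&=0,\nonumber\\
2\gamma_{BB}^{+-3}&=-\mu(\zeta_{2\om}-\zeta_\om)/\om .\nonumber
\end{align}
For the hamiltonian (\ref{H}) the five constants do not depend on the temperature. Line widths, multi-magnon continua and thermal effects enter only through $K$.

If the magnetic field couples only through the Pauli term, then $g_i=0$ and (\ref{ward2}) is not needed. In that case (\ref{chi}) and (\ref{gamma}) hold for any transverse polarisation operator with the right symmetry and $[S^3,X_E^\pm]=\pm X_E^\pm$, whatever its microscopic origin.

Finally, $\alpha$ goes from the value (\ref{alpha0}) at $\om=0$ to zero at infinity. Frullani's formula, $\int_0^\infty[f(2x)-f(x)]\,dx/x=[f(\infty)-f(0)]\ln2$, applied to the first line of (\ref{chi}) gives
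\begin{equation}
\int_0^\infty\frac{d\om}{\om^2}\,\chi_{EE}^{+++}(\om)=-2\ln2\;a_1\kappa\,\Sigma .
\label{sumrule}
\end{equation}
The integral runs along any ray in the upper half plane, and the real axis is understood as a limit of such rays. We show in the appendix that (\ref{alpha0}) and (\ref{sumrule}) survive the limits $\vol\to\infty$ and $\epsilon\to0$, provided that the static transverse susceptibilities stay bounded. Under this condition, and for $a_1\kappa\neq0$, neither $\alpha$ nor $\chi_{EE}^{+++}$ can vanish identically in an ordered state. This holds for spin $1/2$ as well, and at any temperature below the N\'eel point.

\section{Non-reciprocal Effects along the Axis}

We first check that ${\cal L}_{\rm loc}$ plays no role in this geometry. For transverse fields which depend only on $t$ and $x^3$, its cubic terms allowed by (\ref{transf}) are $E^+E^+\pa_0E^+$, $E^+E^+\pa_3E^+$, $E^+(\pa_0E^+)B^+$ and their conjugates. The first two are total derivatives. So is the third, after a partial integration and the use of $\pa_0B^+=-i\pa_3E^+$. None of them gives a transverse source in the bulk.

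Inserting (\ref{chi}) and (\ref{gamma}) in (\ref{UV}) we obtain
\begin{align}
U&=2\bar a_1\om(\alpha_{2\om}-\alpha_\om)-n^2\bar g_1(\hat\alpha_{2\om}-4\hat\alpha_\om)/2\om,\nonumber\\
V/n&=2\bar a_1\om(\zeta_{2\om}-\zeta_\om)+\bar g_1(\hat\eta_{2\om}-4\hat\eta_\om)/2\om .
\label{UVexact}
\end{align}
Notice that $U$ changes sign with the domain and $V$ does not. For a circularly polarised pump the intensity is proportional to $|U|^2+|V|^2\pm2\sigma\,{\rm Im}(U^*V)$. When the crystal is transparent at $\om$ and $2\om$, both $U$ and $V$ are real, and the total intensity is the same in the two directions. An intensity contrast thus needs absorption, which is absent at tree level away from the poles. Equation (\ref{UVexact}) gives this contrast in terms of the complex linear spectra.

The polarisation is non-reciprocal even without absorption. With the leading order functions (\ref{pole}), all the terms in (\ref{UVexact}) have the same line shape,
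\begin{equation}
\begin{pmatrix}U\\V\end{pmatrix}
=\frac{6\zeta_0\,\om^3}{(\Delta^2-\om^2)(\Delta^2-4\om^2)}
\begin{pmatrix}r\,(\bar a_1\Delta^2-n^2\bar g_1)\\ n\,(\bar a_1\Delta^2+r^2\bar g_1)\end{pmatrix}.
\label{shape}
\end{equation}
For a pump linearly polarised at an angle $\phi$ from the first axis, $E^\pm=Ee^{\pm i\phi}$, and (\ref{UV}) gives
\begin{equation}
({\cal S}^1,{\cal S}^2)=-iE^2\,\big(U\sin2\phi+\sigma V\cos2\phi,\ U\cos2\phi-\sigma V\sin2\phi\big).
\end{equation}
The harmonic is linearly polarised at the angle $-2\phi+\sigma\beta$, where
\begin{equation}
\tan\beta=\frac UV=\frac rn\;\frac{\bar a_1\Delta^2-n^2\bar g_1}{\bar a_1\Delta^2+r^2\bar g_1}.
\label{beta}
\end{equation}
The index $n$ is practically constant except very close to $\om=\Delta$. Hence $\beta$ does not depend on the frequency, not even across the resonance at $2\om=\Delta$. An analyser which blocks the harmonic for one direction of propagation does so throughout this range, and it transmits a fraction $\sin^22\beta$ for the opposite direction.

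For a pure Pauli coupling the last unknown constant cancels,
\begin{equation}
\tan\beta=\frac{\alpha(0)}{n\,\zeta(0)} .
\label{betaPauli}
\end{equation}
Representative low temperature values for $Cr_2O_3$ are $|\alpha(0)|\approx2\times10^{-4}$, $\zeta(0)\approx1.5\times10^{-3}$ \cite{data} and $n\approx3.2$ \cite{Dubrovin}. They give $|\beta|\approx2^\circ$. This figure is only an illustration, since $\bar g_1$ is not known for this crystal and the terahertz data of \cite{Bilyk} suggest a larger $r$.

\section{Discussion}

We have expressed the SHG due to spin waves through three linear spectra and five static constants. The result has been established in two senses. For any crystal of the class considered, it holds at low temperature to leading order in $D/J$, with $K$ given by (\ref{pole}). For the hamiltonians (\ref{H}) it is exact. The exact form gives access to damping and temperature, and leads to the sum rule (\ref{sumrule}).

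Let us compare with \cite{RS}. Their constants are related to ours by
\begin{equation}
f_\pi^2=2\zeta_0/\mu^2,\qquad\lambda=\mu r,\qquad f_i=a_i\Delta^2/2,\qquad g_i^{\rm RS}=\lambda\bar g_i/2 .
\end{equation}
With (\ref{pole}), our formulas reproduce every term in their SHG susceptibilities which contains $\mu$, $f_i$ or $g_i^{\rm RS}$. There are two differences.

The first concerns the size of $f_i$. In \cite{RS} the spin-orbit tensors are replaced by their local limits before the electric field is introduced. The operator $l^3l^+E^+E^+$ then needs three powers of $D$, and $f_i\sim(ea)^2(D/J)^3$. The dependence of the tensors on the bond direction produces it with two, so that $f_i\sim(ea)^2(D/J)^2$. Their couplings $c$, $d_1$, $d_2$, $e_1$, $e_2$ and $e_3$ have weight three, and are corrections to (\ref{chi}).

The second is that we make no assumption on $r$. It is of order ten in their counting, whereas the static data above give $|r|\approx0.1$. We therefore keep the terms in which a spin wave connects a non-linear vertex to a Pauli vertex. One of them gives $\gamma_{EE}^{+++}$ a pole at $2\om=\Delta$, which is absent in \cite{RS}.

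Several of our ingredients are known. The rotating frame is Larmor's theorem. Equation (\ref{larmor}) has the structure found by Tien and Gordon for photon assisted tunnelling \cite{Tien}, and rotating frames have been used for the second order magnetisation of quantum magnets \cite{Kaneko}. Identities of the type (\ref{dot}) are standard in spin resonance \cite{OA}, and gauge Ward identities for second order electronic responses are given in \cite{Rostami}. Equation (\ref{alpha0}) reflects the fact that an antisymmetric exchange can be rotated away \cite{Kaplan}. A transverse magnetoelectric coefficient which follows the order parameter is familiar from mean field theory \cite{HS67}. The coupling to $\dot\Nv$ appears in \cite{RS,Dubrovin}, and the driving of spin waves by terms quadratic in the electric field in \cite{Baierl,Juraschek}. The role of absorption in the intensity contrast, and the rotation of the harmonic with the domain, are known from the optical region \cite{MVG,Fiebig05}. To our knowledge the closed relations (\ref{chi}) and (\ref{gamma}), the sum rule and the frequency independent angle (\ref{beta}) are new.

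The result has limitations. A real crystal is not exactly of the form (\ref{H}), and we have not shown that the corrections stay small at temperatures of order $J$. Operators of higher weight also produce multiple poles at $\om=\Delta$. Where the leading term has only a simple pole, they are negligible only for $|\om-\Delta|\gg\Delta D/J$. No such restriction applies at $2\om=\Delta$, which is thus the best place for a test. We have not included the harmonic generated at the surfaces, and we have not calculated the five constants for $Cr_2O_3$.

A measurement of the line shape (\ref{shape}) and of the constancy of $\beta$ would test the leading order theory without any knowledge of these constants. The trigonal symmetry entered (\ref{chi}) and (\ref{gamma}) only through (\ref{taub}). The same formulas, with $a_1=g_1=0$, therefore apply to easy axis antiferromagnets with magnetic groups $4/m'm'm'$ and $6/m'm'm'$.

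\appendix
\section{Appendix}

We first write out the couplings in (\ref{H}) for the XXZ antiferromagnet,
\begin{equation}
H_0=\sum_{\langle i,j\rangle}J_{ij}\big(\Sv_i\cdot\Sv_j+\delta\,S_i^3S_j^3\big),
\end{equation}
where $i$ and $j$ belong to the first and second sublattice respectively. From $[\Sv_i\cdot\Sv_j,S_i^+]=S_i^+S_j^3-S_i^3S_j^+$ we find
\begin{equation}
\dot N^+=-(2+\delta)\sum_{\langle i,j\rangle}J_{ij}(\Sv_i\times\Sv_j)^+,\qquad
\dot S^+=i\delta\sum_{\langle i,j\rangle}J_{ij}(S_i^+S_j^3+S_i^3S_j^+).
\end{equation}
The electric field thus induces a Dzyaloshinskii-Moriya term at first order and a symmetric anisotropy at second order. Isotropic exchange within each sublattice commutes with $\Sv$ and $\Nv$, and may be added without changing these expressions.

Next we illustrate (\ref{size}). Take three bonds between opposite spins, along unit vectors ${\bf u}$ with polar angle $\vartheta$ and azimuths $0,\pm2\pi/3$. Give each the symmetric anisotropy $M_0({\bf u}\cdot\Sv_i)({\bf u}\cdot\Sv_j)[1+\xi({\bf u}\cdot\Ev)^2]$, with $M_0\sim D^2/J$ and $\xi\sim(ea/J)^2$. The classical energy is $-M_0S^2$ times
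\begin{align}
\sum_{\bf u}({\bf u}\cdot\lv)^2[1+\xi({\bf u}\cdot\Ev)^2]={}&-\tfrac32(3\cos^2\vartheta-1)|l^+|^2
+\tfrac32\xi\sin^3\vartheta\cos\vartheta\,{\rm Re}(l^+E^+E^+)\nonumber\\
&+6\xi\sin^2\vartheta\cos^2\vartheta\,E^3\,{\rm Re}(l^+E^-)+\cdots,
\end{align}
where the dots stand for terms without $\lv$ or of fourth order. For $M_0(3\cos^2\vartheta-1)>0$ the minimum lies at $l^+=\tau^+$, with
\begin{equation}
a_1=\frac{\xi\sin^3\vartheta\cos\vartheta}{2(3\cos^2\vartheta-1)},\qquad
a_2=\frac{2\xi\sin^2\vartheta\cos^2\vartheta}{3\cos^2\vartheta-1}.
\end{equation}
The spin-orbit strength $M_0$ has cancelled.

Finally we consider the infinite volume limit. Equations (\ref{chi}) and (\ref{gamma}) hold for every $\vol$ and $\epsilon$, and hence in any limit in which $K$ converges. For the sum rule we need to control both ends of the integral. The numbers $(\rho_u-\rho_v)/({\cal E}_v-{\cal E}_u)$ are non-negative. On the ray $\arg\om=\theta$ we have $|x/(x-\om)|\le1/\sin\theta$ for real $x$. The Cauchy-Schwarz inequality in (\ref{kubo}) then gives
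\begin{equation}
|\kubo{O}{C}|^2\le\kubo{O}{O^\dagger}_0\,\kubo{C^\dagger}{C}_0/\sin^2\theta,
\label{CS}
\end{equation}
where the subindex means $\om=0$.

At small frequency we use $\alpha-\kappa\mu\Sigma=\frac12\kappa\mu\om\kubo{S^+}{N^-}$. By (\ref{CS}) this is $O(|\om|)$, uniformly in $\vol$ and $\epsilon$, if $\kubo{S^+}{S^-}_0$ and $\kubo{N^+}{N^-}_0$ are bounded. This is the condition stated in section~5. It expresses that the easy axis resists a transverse rotation.

At large frequency we use (\ref{ward1}), which gives $\alpha=(\kappa\mu/2\om)\kubo{\dot S^+}{\dot N^-}$. The static functions on the right of (\ref{CS}) are now double commutators, $\kubo{\dot O}{\dot O^\dagger}_0=\langle[[O,H_0],O^\dagger]\rangle/\vol$, and these are bounded for a short range $H_0$. Hence $\alpha=O(1/|\om|)$, also uniformly. The integral in (\ref{sumrule}) converges uniformly at both ends, and the sum rule passes to the limit.

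\end{document}
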